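# An elementary proof of the Aldous–Lyons comparison theorem for return probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous and Lyons proved that increasing the edge weights of a unimodular random network decreases the expected return probability of continuous-time random walk. The weights may be unbounded and the walk may explode. The known proofs use unbounded operators affiliated with a von Neumann algebra. We give a one-page proof of the full theorem that uses only the definition of unimodularity and two derivatives of a real function. We also obtain an explicit lower bound on the decrease. Finally, we show that the theorem fails if the two weight fields are unimodular separately but not jointly, which answers a question of Fontes and Mathieu.

## 1. Introduction

The paper [AL] designates no single main theorem, and most of its results carry known theorems over from quasi-transitive graphs to random networks. We take as its main theorem the stochastic comparison singled out in its abstract, Theorem 5.1, which was new even for Cayley graphs. We do not treat its other results.

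### The theorem

Let $(G,o)$ be a random rooted, connected, locally finite graph with vertex set $V$ and two systems $a,b$ of finite, nonnegative edge weights. Write $a(x,y)=a(y,x)$ for the total weight of the edges joining distinct vertices $x,y$. Put $a(x,x)=0$ and $a(x)=\sum_y a(x,y)$, and likewise for $b$.

The network $(G,o,a,b)$ is **unimodular** if
$$
\mathbf E\sum_x f(o,x)=\mathbf E\sum_x f(x,o) \tag{1}
$$
for every nonnegative Borel function $f(x,y)$ of the isomorphism class of $(G,a,b,x,y)$. By taking positive and negative parts, (1) also holds for real $f$ with $\mathbf E\sum_x|f(o,x)|<\infty$.

The **$a$-walk** jumps from $x$ to $y$ at rate $a(x,y)$. It is the minimal process: it dies once it has made infinitely many jumps. Let $p^a_t(x,y)$ be its transition probabilities. The Laplacian matrix $\Delta_a$ has diagonal entries $a(x)$ and off-diagonal entries $-a(x,y)$.

**Theorem 1** ([AL, Theorem 5.1]). *If $(G,o,a,b)$ is unimodular and $a\le b$, then for all $t>0$,*
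$$
\mathbf E\,p^a_t(o,o)\ \ge\ \mathbf E\,p^b_t(o,o).
$$

The law of $(G,o,a,b)$ is the "unimodular $\mathcal R$-coupling" of [AL]. No bound or moment condition is imposed on degrees or weights.

### Earlier results and proofs

The finite case is due to Benjamini and Schramm [HH, Theorem 3.1]. Fontes and Mathieu [FM, §2] treated non-exploding walks on $\mathbb Z^d$, using amenability. Pittet and Saloff-Coste [PS] proved a related comparison for deterministic rates on groups. I know of two proofs of the full theorem.

* Aldous and Lyons [AL, §5] construct a von Neumann algebra with a trace, acting on a direct integral of Hilbert spaces. For bounded operators, they prove monotonicity of $T\mapsto\operatorname{Tr}f(T)$ by functional calculus and polynomial approximation. For general weights, they take self-adjoint extensions of the Laplacians, check that these are affiliated and trace-measurable, and appeal to the proof of a trace inequality of Brown and Kosaki [BK].
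* Lyons [L] works in the same algebra and derives the trace inequality from the generalized singular numbers of Fack and Kosaki [FK]. He also obtains the equality case and an extension to percolation subgraphs.

### What is new

The proof in Section 2 needs no operator algebra, unbounded operator, spectral theorem or quoted trace inequality. It has two ideas.

1. Run the $a$-walk for time $s$, and then the $b$-walk for time $t-s$. The expected return probability $F(s)$ is increasing, because $F'(0)$ and $F''(s)$ are sums of squares.
2. Make the rates bounded by *killing* both walks at vertices of large total weight. Convergence to the minimal processes is then immediate, even with explosions. By contrast, the truncation in [L] deletes edges, and its convergence is proved in the measure topology on operators.

The ingredients have classical antecedents. For finite matrices, convexity of $s\mapsto\operatorname{tr}(\rho^s\sigma^{1-s})$ is familiar from the quantum Chernoff bound [A+]. The resulting tangent inequality is Klein's inequality for the exponential; see [CL, Appendix A]. Killing is the usual way to construct a minimal chain, and [FM] kills outside boxes. The contribution here is that this combination proves Theorem 1 directly from (1). We do not reprove the trace inequality for arbitrary monotone $f$, since the theorem does not need it.

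Sections 3 and 4 give two complements: an explicit gap, and a counterexample when the coupling is not unimodular. To my knowledge both are new. Neither is used in the proof of Theorem 1.

## 2. Proof of Theorem 1

**Step 1: kernels.** A *kernel* is a real Borel function $M(x,y)$ of the doubly rooted network whose absolute row and column sums are bounded by a deterministic constant. Let $\|M\|$ be the least such constant. Matrix multiplication satisfies $\|MN\|\le\|M\|\|N\|$. So the power series $e^{sM}$ defines a kernel and may be multiplied and differentiated term by term.

Put $\tau(M)=\mathbf E\,M(o,o)$, so that $|\tau(M)|\le\|M\|$. Applying (1) to $f(x,y)=M(x,y)N(y,x)$ gives
$$
\tau(MN)=\tau(NM). \tag{2}
$$

**Step 2: killing.** Fix $n\ge1$ and let $V_n=\{x: b(x)\le n\}$. Let $A$ and $B$ agree with $\Delta_a$ and $\Delta_b$ on $V_n\times V_n$ and vanish elsewhere. They are symmetric kernels of norm at most $2n$. Set
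$$
P_s=e^{-sA},\qquad Q_s=e^{-sB},\qquad D=B-A.
$$

The $a$-walk killed on leaving $V_n$ can be run by taking steps with the substochastic matrix $I-A/n$ at the times of a rate-$n$ Poisson process. Its transition matrix on $V_n$ is therefore
$$
\sum_{k\ge0}e^{-ns}\frac{(ns)^k}{k!}(I-A/n)^k=P_s .
$$
A path that is alive at time $t$ has visited finitely many vertices, so it stays in $V_n$ for all large $n$. Hence
$$
P_t(o,o)\to p^a_t(o,o)\quad\text{and likewise}\quad Q_t(o,o)\to p^b_t(o,o)\qquad(n\to\infty). \tag{3}
$$
All these numbers lie in $[0,1]$; if $o\notin V_n$, then $P_t(o,o)=Q_t(o,o)=1$. By bounded convergence, it suffices to prove $\tau(P_t)\ge\tau(Q_t)$ for each $n$.

**Step 3: two derivatives.** For $0\le s\le t$, let
$$
F(s)=\tau(P_sQ_{t-s}).
$$
The product rule gives
$$
\frac d{ds}(P_sQ_{t-s})=P_sDQ_{t-s},\qquad \frac d{ds}(Q_{t-s}P_s)=Q_{t-s}DP_s .
$$
By (2), it follows that
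$$
F'(s)=\tau(Q_{t-s}P_sD),\qquad F''(s)=\tau(Q_{t-s}DP_sD).
$$
Let $M=Q_{(t-s)/2}DP_{s/2}$. Its three factors are symmetric, so (2) gives
$$
F''(s)=\tau(MM^{\mathsf T})=\mathbf E\sum_x M(o,x)^2\ \ge\ 0.
$$
Let $u(x)=Q_{t/2}(o,x)\mathbf 1_{V_n}(x)$. By (2) again,
$$
F'(0)=\tau(Q_{t/2}DQ_{t/2})
=\frac12\,\mathbf E\sum_{x,y}\bigl(b(x,y)-a(x,y)\bigr)\bigl(u(x)-u(y)\bigr)^2\ \ge\ 0.
$$
The second equality follows by expanding the square. The sums converge absolutely because $\sum_x b(x)u(x)^2\le n$.

Thus $F'\ge0$ on $[0,t]$, and $\tau(P_t)=F(t)\ge F(0)=\tau(Q_t)$. ∎

## 3. An explicit gap

**Corollary 2.** *Under the hypotheses of Theorem 1,*
$$
\mathbf E\,p^a_t(o,o)-\mathbf E\,p^b_t(o,o)\ \ge\ t\,\mathbf E\sum_x\bigl(b(o,x)-a(o,x)\bigr)\,e^{-t(b(o)+b(x))}.
$$

*Proof.* Keep the notation above. Convexity gives
$$
F(t)-F(0)\ge tF'(0)=t\,\tau(DQ_t).
$$
Put $d=b-a$ and $q(x,y)=Q_t(x,y)\mathbf 1\{x,y\in V_n\}$. The function $f(x,y)=d(x,y)\bigl(q(x,x)-q(x,y)\bigr)$ has absolute row sums at most $n$. So (1) yields
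$$
\tau(DQ_t)=\mathbf E\sum_x f(o,x)
=\frac12\,\mathbf E\sum_x d(o,x)\bigl[q(o,o)+q(x,x)-2q(o,x)\bigr].
$$
With $v=(\delta_o-\delta_x)\mathbf 1_{V_n}$, the bracket equals $\langle v,Q_tv\rangle=\|Q_{t/2}v\|_2^2\ge0$.

Suppose $o$ and $x$ are distinct vertices of $V_n$. Put $\lambda=b(o)+b(x)$ and $g(s)=\langle v,e^{s(\lambda I-B)}v\rangle$. Then
$$
g(0)=2,\qquad g'(0)=\lambda-2b(o,x)\ge0,\qquad
g''(s)=\bigl\|(\lambda I-B)e^{s(\lambda I-B)/2}v\bigr\|_2^2\ge0 .
$$
Hence $g(t)\ge2$, so the bracket is at least $2e^{-t\lambda}$. Therefore
$$
\tau(P_t)-\tau(Q_t)\ \ge\ t\,\mathbf E\sum_x d(o,x)\,e^{-t(b(o)+b(x))}\,\mathbf 1\{o,x\in V_n\}.
$$
Let $n\to\infty$, using (3) on the left and monotone convergence on the right. ∎

This recovers the equality case from [L]. Equality in Theorem 1 at one time $t>0$ forces $a(o)=b(o)$ almost surely. Applying (1) to $f(x,y)=\mathbf 1\{a(y)<b(y)\}$ then gives $a=b$ everywhere, almost surely.

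The constant in the corollary is sharp. For a single edge, the two sides are $(e^{-2ta}-e^{-2tb})/2$ and $t(b-a)e^{-2tb}$, and their ratio tends to $1$ as $a\uparrow b$.

## 4. Joint unimodularity cannot be dropped

Aldous and Lyons ask, after their Theorem 5.1, whether it suffices that $a\le b$ and that $(G,o,a)$ and $(G,o,b)$ are each unimodular. For invariant weights on a Cayley graph, the question is due to Fontes and Mathieu, and it is restated as open in [L, §2]. Mester [M] showed that two stochastically ordered invariant processes need not have an invariant monotone coupling. We show that the comparison of return probabilities can itself fail.

**Theorem 3.** *There are a finitely generated group, a Cayley graph of it, and bounded, strictly positive random edge weights $a\le b$, each with a group-invariant law, such that for some $t>0$,*
$$
\mathbf E\,p^a_t(o,o)<\mathbf E\,p^b_t(o,o).
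$$

An invariant network on a Cayley graph, rooted at the identity $o$, satisfies (1) because $\mathbf E f(o,g)=\mathbf E f(g^{-1},o)$. So both questions have negative answers.

We first find small networks whose heat traces compare the wrong way, and then scatter them sparsely over a free group. The device of orienting a tree to obtain an i.i.d. marginal from a non-invariant coupling comes from [AL, §2] and [M].

### Step 1: three finite networks

Let $J$ be a locally finite graph whose vertices, called *sites*, are black or white, and whose edges, called *links*, join opposite colours. Define a network $W(J)$ on $V(J)\times\mathbb Z_N$ with the following weights:

* weight $1$ between $(u,z)$ and $(v,z)$, whenever $uv$ is a link;
* weight $1/N$ between $(u,z)$ and $(u,z')$, whenever $u$ is black and $z\ne z'$.

Adding links to $J$ increases the weights of $W(J)$.

For finite $J$, let $h(J)$ be the sum of the time-$t$ return probabilities over all vertices of $W(J)$. The Laplacian of the complete graph on $N$ vertices with weights $1/N$ has eigenvalue $0$ once and eigenvalue $1$ with multiplicity $N-1$. Diagonalizing it gives
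$$
h(J)=\operatorname{tr}e^{-t\Delta_J}+(N-1)\operatorname{tr}e^{-t(\Delta_J+\Pi)},
$$
where $\Delta_J$ is the unweighted Laplacian and $\Pi$ is the diagonal indicator of the black sites.

Let $h_1,h_2,h_3$ be the values of $h$ on a single link, the white–black–white path and the black–white–black path, respectively.

For a single link, $\Delta_J+\Pi=\begin{pmatrix}2&-1\\-1&1\end{pmatrix}$ has least eigenvalue $(3-\sqrt5)/2>0.38$. For the white–black–white path, the constant vector has Rayleigh quotient $1/3$. Hence
$$
h_1\le 2+2(N-1)e^{-0.38t},\qquad h_2\ge (N-1)e^{-t/3}.
$$
Fix $t=60$. Since $e^{-20}>6e^{-22.8}$, we can fix $N$ so large that $h_2>3h_1$. Then fix a positive integer $L$ with
$$
L(h_2-3h_1)>6N. \tag{4}
$$

### Step 2: the coupling

Let $\Gamma$ be the free group on $\alpha,\beta$, and let $T$ be its $4$-regular Cayley tree. The set of sites is $\Gamma\times\mathbb Z_2$, with $(g,0)$ black and $(g,1)$ white. The group $\Gamma$ acts on it by left multiplication.

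For $g\in\Gamma$ and $i,j\in\mathbb Z$, let $[g;i,j]$ be the link joining $(g\alpha^i,0)$ to $(g\beta^j,1)$. Its endpoints determine $\alpha^{-i}\beta^j$, and hence determine $i$, $j$ and $g$. Call $g$ its *base*. Call the link *standard* if $1\le i,j\le L$.

A *wedge* is a pair of links of one of the forms
$$
\bigl\{[g;i,j],\,[g\alpha;i-1,k]\bigr\}
\qquad\text{or}\qquad
\bigl\{[g;j,i],\,[g\beta;k,i-1]\bigr\},
$$
where $1\le i\le L+1$ and $1\le j,k\le L$. The first form is a white–black–white path, and the second is a black–white–black path. A wedge *lies over* the edge of $T$ joining the bases of its two links.

The group $\Gamma$ acts freely on links and on wedges. There are $L^2$ orbits of standard links and $(L+1)L^2$ orbits of wedges of each form.

A standard link $[g;i,j]$ belongs to exactly $L$ wedges over each of the four edges of $T$ at $g$. Its partners in these wedges are
$$
[g\alpha^{\pm1};\,i\mp1,\,k]\quad\text{and}\quad[g\beta^{\pm1};\,k,\,j\mp1],\qquad 1\le k\le L.
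$$

Assign to each $g\in\Gamma$ three edges of $T$ at $g$ that lead away from the identity. No edge is assigned twice. For a standard link $\ell$ with base $g$, let $\mathcal W(\ell)$ consist of the $3L$ wedges that contain $\ell$ and lie over an edge assigned to $g$.

The sets $\mathcal W(\ell)$ are pairwise disjoint. Indeed, a wedge lies over one edge of $T$, that edge is assigned to at most one $g$, and the wedge has only one link with base $g$.

Declare each wedge *active* independently with probability $\varepsilon$. Define two random graphs on the full set of sites:

* $J_2$ consists of the links of all active wedges;
* $J_1$ consists of the standard links $\ell$ for which $\mathcal W(\ell)$ contains an active wedge.

Then $J_1\subseteq J_2$, and the law of $J_2$ is $\Gamma$-invariant. By disjointness, $J_1$ contains each standard link independently with probability
$$
1-(1-\varepsilon)^{3L}=3L\varepsilon+O(\varepsilon^2).
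$$
So the law of $J_1$ is also $\Gamma$-invariant. Here and below, $t$, $N$ and $L$ are fixed and $\varepsilon\to0$.

### Step 3: expansion in $\varepsilon$

Let $r_J(u)\in[0,N]$ be the sum of the time-$t$ return probabilities in $W(J)$ over the vertices of $\{u\}\times\mathbb Z_N$. It depends only on the component of $u$ in $J$. Write $r_\varnothing(u)$ for its value when $u$ is isolated. Let $u_0,u_1$ be the two sites over the identity of $\Gamma$, and put
$$
\Theta(J)=\mathbf E\bigl[r_J(u_0)+r_J(u_1)\bigr],\qquad
h_0=r_\varnothing(u_0)+r_\varnothing(u_1)\le 2N .
$$

Each of $J_1,J_2$ is a union of *pieces* (standard links or wedges, respectively), chosen independently with a common probability $\theta=O(\varepsilon)$.

Fix a site $u$. Only finitely many pieces contain $u$ or meet a piece containing $u$. Outside an event of probability $O(\varepsilon^2)$, at most one of them is chosen, and then the component of $u$ is $\{u\}$ or a single piece. Summing over pieces $K$, we get
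$$
\mathbf E\,r_J(u)=r_\varnothing(u)+\theta\sum_{K\ni u}\bigl(r_K(u)-r_\varnothing(u)\bigr)+O(\varepsilon^2).
$$

Each pair $(K,u)$ with $u\in K$ has exactly one translate whose site is $u_0$ or $u_1$. So if $\mathcal K$ is a set of orbit representatives of the pieces, then
$$
\Theta(J)=h_0+\theta\sum_{K\in\mathcal K}\Bigl(h(K)-\sum_{u\in K}r_\varnothing(u)\Bigr)+O(\varepsilon^2).
$$
A link has one site of each colour. Two wedges of different forms have, in total, three sites of each colour. Therefore
$$
\begin{aligned}
\Theta(J_1)&=h_0+3L^3\varepsilon\,(h_1-h_0)+O(\varepsilon^2),\\
\Theta(J_2)&=h_0+(L+1)L^2\varepsilon\,(h_2+h_3-3h_0)+O(\varepsilon^2).
\end{aligned}
$$
The coefficient of $\varepsilon$ in $\Theta(J_2)-\Theta(J_1)$ is
$$
L^2\bigl[(L+1)(h_2+h_3)-3Lh_1-3h_0\bigr]\ \ge\ L^2\bigl[L(h_2-3h_1)-6N\bigr],
$$
which is positive by (4). Fix $\varepsilon>0$ so small that $\Theta(J_2)>\Theta(J_1)$.

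### Step 4: the Cayley graph

Both networks $W(J_i)$ have as vertex set the group $\Lambda=\Gamma\times\mathbb Z_2\times\mathbb Z_N$. Let $G$ be the Cayley graph of $\Lambda$ whose generators are all non-identity elements with $\Gamma$-coordinate of length at most $2L+1$. It contains every edge of both networks.

The law of each $W(J_i)$ is invariant under $\Gamma\times\mathbb Z_N$. Translate both networks by the same independent uniform element of $\mathbb Z_2$, and call the resulting weights $a$ and $b$. Then $0\le a\le b\le1$, each law is $\Lambda$-invariant, and
$$
\mathbf E\,p^a_t(o,o)=\frac{\Theta(J_1)}{2N}<\frac{\Theta(J_2)}{2N}=\mathbf E\,p^b_t(o,o).
$$

Finally, add a constant $\eta>0$ to both weights on every edge of $G$. The Laplacians have uniformly bounded absolute row sums, so the exponential series shows that both expectations are continuous in $\eta$. The strict inequality therefore persists for small $\eta$. This proves Theorem 3. ∎
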